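\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsmath,amsthm}

\title{Powers of apolar ideals and the cactus rank of permanents and Hafnians of generic matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{Notation}{Notation}
\newtheorem{remark}[thm]{Remark}

\newcommand{\kk}{\mathsf{k}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\Hf}{\mathrm{Hf}}
\newcommand{\Pf}{\mathrm{Pf}}

\begin{document}
\maketitle

\begin{abstract}
We show that the cactus rank of the permanent of a generic $n\times n$ matrix is $(1-O(n^{-1/3}))\binom{2n}{n}$, and that the cactus rank of the Hafnian of a generic symmetric $2n\times 2n$ matrix is $(1-O(n^{-1/3}))2^{2n-1}$. Asymptotically this doubles the lower bounds of M.~Shafiei, and it is best possible. The proof rests on an extension of the inequality of K.~Ranestad and F.-O.~Schreyer to powers of the apolar ideal, and it also covers the determinant and the Pfaffian. In addition we improve Shafiei's bounds for the permanent and the Hafnian for every $n\ge2$, and we construct an apolar scheme of degree at most $2^{2n-1}-2^{n-1}$ for the Hafnian.
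\end{abstract}

\section{Introduction}\label{intro}

This paper is motivated by a gap of a factor of two in the work of Shafiei \cite{Sh}. She proved that the apolar ideals of the generic determinant, permanent, Pfaffian and Hafnian are generated by quadrics. Using the results of Ranestad and Schreyer \cite{RS} and of Bernardi and Ranestad \cite{BR}, she concluded that the cactus rank of each of these forms lies between half the length of its apolar algebra and the full length. We prove that the full length is asymptotically the right answer.

Let $\kk$ be an algebraically closed field of characteristic zero. Let $R=\kk[a_e]$ be a polynomial ring, and let $S=\kk[d_e]$ act on $R$ by contraction, written $f\circ F$. For a form $F\in R$, the \emph{apolar ideal} is $\Ann(F)=\{f\in S\mid f\circ F=0\}$ and the \emph{apolar algebra} is $\A=S/\Ann(F)$. A zero-dimensional scheme $\Gamma\subset\mathbf P(R_1)$ is \emph{apolar} to $F$ if its saturated ideal $I_\Gamma$ lies in $\Ann(F)$. The \emph{cactus rank} $cr(F)$ is the least degree of such a scheme. Allowing only smoothable or only reduced schemes gives the smoothable rank $sr(F)$ and the Waring rank $r(F)$. Thus $cr(F)\le sr(F)\le r(F)$, and all our lower bounds hold for the three ranks.

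We write $\det_n$ and $\Per_n$ for the determinant and the permanent of a generic $n\times n$ matrix. We write $\Pf_n$ and $\Hf_n$ for the Pfaffian of a generic skew symmetric and the Hafnian of a generic symmetric $2n\times 2n$ matrix, regarded as forms in the entries above the diagonal. All four forms have degree $n$. The length of the apolar algebra is
\[
N_n=\binom{2n}{n}\quad\text{for }{\det}_n\text{ and }\Per_n,\qquad\qquad N_n=2^{2n-1}\quad\text{for }\Pf_n\text{ and }\Hf_n,
\]
and the bounds of \cite{Sh} read $\frac12N_n\le cr(F)\le N_n$.

Derksen and Teitler \cite{DT} raised the lower bound to $N_n-N_{n-1}\sim\frac34N_n$ for the determinant and the Pfaffian, and observed that $cr(\det_n)\le N_n-2$. They use a connected group of symmetries to move an apolar scheme off a coordinate hyperplane. This step is not available for the permanent or the Hafnian. For these two forms and large $n$, Shafiei's bound is the best that we know of in the literature. For $n=3$, Boij and Teitler \cite{BT} proved $cr(\Per_3)\ge14$ using syzygies of the apolar ideal, which had been studied by Alper and Rowlands \cite{AR}. The cactus rank $2^{n-1}$ of the permanent \emph{tensor}, found recently in \cite{HJKKS}, is a different invariant, defined by schemes in a Segre variety.

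\begin{thm}\label{thm:main}
Let $n\ge2$ and let $F$ be one of $\Per_n$, $\Hf_n$, $\det_n$, $\Pf_n$.
\begin{itemize}
\item[(a)] There is an absolute constant $C$ such that
\[
(1-Cn^{-1/3})\,N_n\le cr(F)\le N_n-2.
\]
In particular $cr(\Per_n)\sim\binom{2n}{n}$ and $cr(\Hf_n)\sim2^{2n-1}$.
\item[(b)] We have $cr(F)\ge N_n-N_{n-1}$. In particular
\[
cr(\Per_n)\ge\binom{2n}{n}-\binom{2n-2}{n-1}\qquad\text{and}\qquad cr(\Hf_n)\ge3\cdot2^{2n-3}.
\]
\item[(c)] We have $cr(\Hf_n)\le2^{2n-1}-2^{n-1}$.
\end{itemize}
\end{thm}

The main result is the lower bound in (a). The upper bound in (a) comes from the construction of \cite{BR}, and part (b) for the determinant and the Pfaffian is the theorem of \cite{DT}. Part (c) shows that $cr(F)=N_n-O(1)$ is false for the Hafnian. We do not determine the exact cactus ranks.

Ranestad and Schreyer cut an apolar scheme with a form $g\in\Ann(F)$ that vanishes at none of its points. We show that if $g\psi\in\Ann(F)^s$, then $g$ accounts for $s$ copies of $\psi\A$ (Theorem \ref{thm:power-bound}). This holds for an arbitrary form $F$. For our four forms we can take $g$ and $\psi$ of degree $m$ and $s=m-1$, and $\psi\A$ is nearly all of $\A$ when $m$ is small compared with $\sqrt n$.

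In Section \ref{algebras} we describe the apolar algebras and the powers of the apolar ideals. In Section \ref{powers} we prove the general inequality. Section \ref{ranks} contains the lower bounds of Theorem \ref{thm:main}, and Section \ref{upper} the upper bounds.

\section{The apolar algebras associated to generic matrices}\label{algebras}

In this section we put the four apolar algebras in a common form, compute the ranks of some multiplication maps, and find elements in high powers of the apolar ideals.

\begin{Notation}
Let $\mathcal G$ be either the complete bipartite graph with parts $\{1,\dots,n\}$ and $\{n+1,\dots,2n\}$, or the complete graph on $\{1,\dots,2n\}$. The variables $a_e$ and $d_e$ are indexed by the edges of $\mathcal G$, and we also write $d_{ij}$ for $d_{\{i,j\}}$. Fix $\varepsilon=\pm1$. Let $E$ be the algebra with generators $x_1,\dots,x_{2n}$ and relations
\[
x_i^2=0,\qquad x_ix_j=\varepsilon x_jx_i\quad(i\ne j).
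\]
It has a basis of monomials $x_I$, $I\subset\{1,\dots,2n\}$, with the factors in increasing order. The elements $x_e$, for $e$ an edge, are central. For a perfect matching $\mathcal M$ of $\mathcal G$ define a sign by $\prod_{e\in\mathcal M}x_e=\mathrm{sgn}_\varepsilon(\mathcal M)\,x_1\cdots x_{2n}$, and put
\[
F=\sum_{\mathcal M}\mathrm{sgn}_\varepsilon(\mathcal M)\prod_{e\in\mathcal M}a_e.
\]
For the bipartite graph, $F$ is $\Per_n$ if $\varepsilon=1$ and $\pm\det_n$ if $\varepsilon=-1$. For the complete graph it is $\Hf_n$ or $\Pf_n$, respectively. A set $I$ is \emph{admissible} if it is the vertex set of a matching in $\mathcal G$.
\end{Notation}

\subsection{Hilbert function and multiplication maps}

The first lemma restates the description of the apolar algebras in \cite{Sh}.

\begin{lem}\label{lem:algebra}
The homomorphism $\pi:S\to E$, $d_e\mapsto x_e$, has kernel $\Ann(F)$. Hence $\A_k$ has a basis consisting of the $x_I$ with $I$ admissible and $|I|=2k$. Its dimension is
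\[
h_k=\binom nk^2\quad\text{in the bipartite case},\qquad h_k=\binom{2n}{2k}\quad\text{in the complete case},
\]
and $\sum_kh_k=N_n$.
\end{lem}

\begin{proof}
For $f\in S_n$ we have $\pi(f)=(f\circ F)\,x_1\cdots x_{2n}$, as one checks on monomials. So a form $f\in S_k$, $k\le n$, lies in $\Ann(F)$ if and only if $\pi(f)\pi(S_{n-k})=0$. The space $\pi(S_k)$ is spanned by the admissible $x_I$ with $|I|=2k$, and the complement of an admissible set is admissible. Therefore the condition is equivalent to $\pi(f)=0$. In degrees above $n$ both ideals contain every form.
\end{proof}

We use the strong Lefschetz property of monomial complete intersections in the following form.

\begin{prop}[Stanley \cite{St}, Watanabe \cite{Wa}]\label{prop:SL}
In $\kk[w_1,\dots,w_v]/(w_1^2,\dots,w_v^2)$, multiplication by $(w_1+\dots+w_v)^t$ from degree $c$ to degree $c+t$ is injective if $2c+t\le v$ and surjective if $2c+t\ge v$.
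\end{prop}

Here $c$ may be any integer, since the statement is trivial when $c<0$. Define
\[
\ell_0=\sum_{i=1}^nd_{i,n+i}\in S_1,\qquad\qquad\ell=\sum_ed_e\otimes d_e\in S_1\otimes S_1.
\]

\begin{lem}\label{lem:lefschetz}
\begin{itemize}
\item[(a)] The map $\ell_0^t:\A_k\to\A_{k+t}$ is injective if $2k+t\le n$ and surjective if $2k+t\ge n$.
\item[(b)] The map $\ell^t:\A_k\otimes\A_j\to\A_{k+t}\otimes\A_{j+t}$ is injective if $k+j+t\le n$ and surjective if $k+j+t\ge n$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Put $w_i=x_ix_{n+i}$, and call $i$ and $n+i$ partners. Each basis element of $\A$ is $\pm x_T\prod_{i\in J}w_i$, where $T$ contains no two partners. Fix $T$ and let $|T|=2\tau$. Then $J$ ranges over the subsets of the $n-2\tau$ pairs of partners that avoid $T$. These elements span a copy of the algebra of Proposition \ref{prop:SL} with $v=n-2\tau$ and $c=k-\tau$, on which $\ell_0$ acts as $\sum w_i$. We have $2c+t-v=2k+t-n$.

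(b) Now put $w_i=x_i\otimes x_i$ in the ordinary tensor product $E\otimes E$. These elements commute and have square zero. We have
\[
x_I\otimes x_{I'}=\pm\Big(\prod_{i\in I\cap I'}w_i\Big)(x_T\otimes x_{T'}),\qquad T=I\setminus I',\quad T'=I'\setminus I,
\]
and $w_i$ kills this element if $i\in T\cup T'$. So $\ell^t$ splits into blocks indexed by $(T,T')$.

In the complete case $\ell$ acts as $\frac12(\sum w_i)^2$. A block has $c=2k-|T|=2j-|T'|$ and $v=2n-|T|-|T'|$, so $2c+2t-v=2(k+j+t-n)$. Proposition \ref{prop:SL} applies with exponent $2t$.

In the bipartite case $\ell$ acts as $(\sum_{i\le n}w_i)(\sum_{i>n}w_i)$. A block is then a tensor product of two maps as in Proposition \ref{prop:SL}, one for each part of the graph. For each of them $v=n-(k-c)-(j-c)$, so $2c+t-v=k+j+t-n$.
\end{proof}

\subsection{Powers of the apolar ideal}

Let $Q=\Ann(F)_2$ be the space of quadrics in the apolar ideal. A product of subspaces of $S$ means the span of the products of their elements.

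\begin{prop}\label{prop:powers}
For every edge $e$ and every $m\ge1$ we have
\[
d_e^m\,S_m\subset Q^{m-1}S_2.
\]
\end{prop}

\begin{proof}
Let $e=\{i,j\}$. Let $U\subset S_1$ be spanned by the variables of the edges through $i$, and $W\subset S_1$ by those of the edges through $j$. By Lemma \ref{lem:algebra} we have $U^2\subset Q$ and $W^2\subset Q$. Hence
\begin{equation}\label{eq:UW}
(UW)^2=U^2W^2\subset Q^2.
\end{equation}
Let $f$ be any edge. If $f$ meets $e$, then $d_ed_f\in Q$. Otherwise we can write $f=\{k,l\}$ so that $\{i,k\}$ and $\{j,l\}$ are edges, and then $d_ed_f\pm d_{ik}d_{jl}\in Q$ for one choice of sign. Thus $d_eS_1\subset Q+UW$. Taking $m$-th powers and using Equation \ref{eq:UW}, we obtain
\[
d_e^mS_m\subset(Q+UW)^m\subset Q^m+Q^{m-1}UW.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:g}
Let $\Gamma\subset\mathbf P(R_1)$ be a zero-dimensional scheme and let $m\ge1$. There is a form $g\in S_m$ that vanishes at no point of $\Gamma$ and satisfies $gS_m\subset Q^{m-1}S_2$.
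\end{cor}

\begin{proof}
The forms $d_e^m$ have no common zero, so a general linear combination of them has both properties.
\end{proof}

\section{A lower bound from powers of the apolar ideal}\label{powers}

In this section $F$ is an arbitrary form. We first recall the construction of matrix factorizations from generalized Clifford algebras, due to Backelin and Herzog \cite{BH} and to Herzog, Ulrich and Backelin \cite{HUB}. We include the proof because we need to keep track of a bigrading. The \emph{total degree} of a bidegree $(\alpha,\beta)$ is $\alpha+\beta$.

\begin{lem}\label{lem:root}
Let $P$ be a commutative $\kk$-algebra and let $G=\sum_{\nu=1}^pf_{\nu,1}\cdots f_{\nu,s}$ with $f_{\nu,i}\in P$. There are a finite-dimensional vector space $V\ne0$ and a matrix $\varphi\in\mathrm{End}(V)\otimes P$, whose entries are $\kk$-linear combinations of the $f_{\nu,i}$, such that $\varphi^s=G\cdot\mathrm{id}$.

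Suppose in addition that $P$ is bigraded, that the $f_{\nu,i}$ are bihomogeneous and all have the same total degree, and that $\sum_i\deg f_{\nu,i}=\theta$ for every $\nu$. Then $V$ has a $\mathbb Q^2$-grading, concentrated in total degree zero, for which $\varphi$ is homogeneous of bidegree $\theta/s$.
\end{lem}

\begin{proof}
Let $\zeta$ be a primitive $s$-th root of unity, and let $v_1,\dots,v_s$ be a basis of $\kk^s$, with indices read modulo $s$. Define $\Delta v_i=\zeta^iv_i$ and $X_\nu v_i=f_{\nu,i}v_{i+1}$. Then
\[
\Delta^s=\mathrm{id},\qquad\Delta X_\nu=\zeta X_\nu\Delta,\qquad X_\nu^s=f_{\nu,1}\cdots f_{\nu,s}\cdot\mathrm{id}.
\]
On $V=(\kk^s)^{\otimes p}$ put
\[
Y_\nu=\Delta^{\otimes(\nu-1)}\otimes X_\nu\otimes\mathrm{id}^{\otimes(p-\nu)},\qquad\varphi=Y_1+\dots+Y_p.
\]
We have $Y_{\nu'}Y_\nu=\zeta Y_\nu Y_{\nu'}$ for $\nu<\nu'$. If $Y'Y=\zeta YY'$, then $(Y+Y')^s=Y^s+Y'^s$, because the intermediate Gaussian binomial coefficients vanish at $\zeta$. Induction on the number of summands gives $\varphi^s=\sum Y_\nu^s=G\cdot\mathrm{id}$.

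In the bigraded case, grade the $\nu$-th tensor factor by $\deg v_1=0$ and
\[
\deg v_{i+1}=\deg v_i+\theta/s-\deg f_{\nu,i}.
\]
This is consistent modulo $s$, and every $v_i$ has total degree zero. Then $\Delta$ has bidegree zero and $X_\nu$ has bidegree $\theta/s$.
\end{proof}

The next lemma allows $\varphi^s$ to contain an extra factor $\psi$, which may be a zero divisor.

\begin{lem}\label{lem:filtration}
Let $P$ be a commutative ring, $\fa\subset P$ an ideal, $g,\psi\in P$, and $M$ a $P$-module on which $g$ is injective. Let $\varphi$ be a $P$-linear endomorphism of $M$ with
\[
\varphi M\subset\fa M\qquad\text{and}\qquad\varphi^s=g\psi\cdot\mathrm{id}.
\]
Put $M_i=\varphi^iM+gM$, so that $M=M_0\supset M_1\supset\dots\supset M_s=gM$. For $0\le i<s$, the rule $\varphi^ib\mapsto\psi b$ defines a surjection
\[
M_i/M_{i+1}\longrightarrow\psi\cdot(M/\fa M).
\]
\end{lem}

\begin{proof}
Every class in $M_i/M_{i+1}$ is represented by some $\varphi^ib$. So it is enough to show that $\varphi^ib\in M_{i+1}$ implies $\psi b\in\fa M$. Write $\varphi^ib=\varphi^{i+1}b'+gb''$ and apply $\varphi^{s-i}$. We obtain
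\[
g\psi b=g\psi\varphi b'+g\varphi^{s-i}b''.
\]
Cancel $g$. Since $s-i\ge1$, it follows that $\psi b\in\varphi M\subset\fa M$.
\end{proof}

Let $\Gamma$ be a zero-dimensional scheme and $B=S/I_\Gamma$. A form $g$ of degree $m\ge1$ that vanishes at no point of $\Gamma$ is a nonzerodivisor on $B$. Since $\dim B_k=\deg\Gamma$ for large $k$, we have
\begin{equation}\label{eq:bezout}
\dim_\kk B/gB=\sum_k(\dim B_k-\dim B_{k-m})=m\deg\Gamma.
\end{equation}

\begin{thm}\label{thm:power-bound}
Let $\Gamma$ be apolar to a form $F$ with apolar algebra $\A$. Let $g\in S_m$, $m\ge1$, vanish at no point of $\Gamma$, and suppose that $g\psi\in\Ann(F)^s$ for some $\psi\in S$ and $s\ge1$. Then
\[
\deg\Gamma\ge\frac sm\,\dim_\kk\psi\A.
\]
\end{thm}

\begin{proof}
Write $g\psi$ as a sum of products of $s$ elements of $\fa=\Ann(F)$, and take $V$ and $\varphi$ from Lemma \ref{lem:root}. Let $M=V\otimes B$. Since $I_\Gamma\subset\fa$, we have $M/\fa M=V\otimes\A$. By Equation \ref{eq:bezout} and Lemma \ref{lem:filtration},
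\[
\dim V\cdot m\deg\Gamma=\dim M/gM=\sum_{i=0}^{s-1}\dim M_i/M_{i+1}\ge s\dim V\cdot\dim\psi\A.\qedhere
\]
\end{proof}

The case $s=1$, $\psi=1$ is the inequality of Ranestad and Schreyer \cite{RS}.

\section{Application to the ranks of the permanent and the Hafnian}\label{ranks}

We return to the four forms of Section \ref{algebras}, with $n\ge2$. Throughout this section $\Gamma$ is a scheme apolar to $F$, and $B=S/I_\Gamma$.

\subsection{The asymptotic value of the cactus rank}

Let $l_{diff}(F)=\max_kh_k$ be the differential length of $F$.

\begin{thm}\label{thm:explicit}
For every $m\ge2$ we have
\[
cr(F)\ge\Big(1-\frac1m\Big)\big(N_n-m\,l_{diff}(F)\big).
\]
\end{thm}

\begin{proof}
Take $g$ from Corollary \ref{cor:g} and $\psi=\ell_0^m$. Then $g\psi\in\Ann(F)^{m-1}$. Put $k_0=\lceil(n-m)/2\rceil$. By Lemma \ref{lem:lefschetz}(a), the kernel of $\psi$ on $\A$ has dimension
\[
\sum_{k\ge k_0}(h_k-h_{k+m})=h_{k_0}+\dots+h_{k_0+m-1}\le m\,l_{diff}(F).
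\]
Now apply Theorem \ref{thm:power-bound} with $s=m-1$.
\end{proof}

By Stirling's formula $l_{diff}(F)=O(N_n/\sqrt n)$. So the choice $m=\lceil n^{1/4}\rceil$ already gives $cr(F)\ge(1-O(n^{-1/4}))N_n$, which settles the asymptotic value.

The kernel of $\ell_0^m$ comes from the difference between $h_k$ and $h_{k+m}$. To reduce this loss we tensor with a second copy of $\A$, in degrees where its Hilbert function has the opposite slope.

\begin{thm}\label{thm:asymptotic}
We have $cr(F)\ge(1-O(n^{-1/3}))N_n$.
\end{thm}

\begin{proof}
We may assume that $n$ is large. Put $m=\lceil n^{1/3}\rceil$ and $s=m-1$, and take $g\in S_m$ from Corollary \ref{cor:g}. All implied constants below are absolute.

\emph{Step 1: a bigraded factorization.} The bigraded ring $P=S\otimes S$ acts on $B\otimes\A$. We regard $g$ and $\ell_0$ as elements of the first factor. Put
\[
\fa=\Ann(F)\otimes S,\qquad\psi=\ell_0^3\,\ell^{m-3}\in S_m\otimes S_{m-3}.
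\]
Then $g\psi\in(Q^{m-1}S_2)\otimes S_{m-3}$. So $g\psi$ is a sum of products, each consisting of $s$ quadrics from $Q$, two linear forms from the first factor, and $s-2$ linear forms from the second. Pair each quadric with one linear form. This writes $g\psi$ as a sum of products of $s$ elements of $\fa$, of bidegrees $(3,0)$ and $(2,1)$.

Lemma \ref{lem:root} gives a space $V$ in total degree zero and a matrix $\varphi$ with $\varphi^s=g\psi\cdot\mathrm{id}$. The bidegree of $\varphi$ is $(2m/s,(m-3)/s)$, and its total degree is $3$. Lemma \ref{lem:filtration} applies to $M=V\otimes B\otimes\A$, for which $M/\fa M=V\otimes\A\otimes\A$.

\emph{Step 2: a count in total degree $n$.} For a $\mathbb Q^2$-graded subquotient $H$ of $M$ and a real number $t>0$, put
\[
\chi_H(t)=\sum_\alpha\dim H_{(\alpha,n-\alpha)}\,t^\alpha.
\]
Let $v(t)=\sum_\alpha\dim V_{(\alpha,-\alpha)}t^\alpha>0$ and $D_k=\dim(B/gB)_k$. Since $h_{n-k}=h_k$, we have
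\[
\chi_{M/gM}(t)=v(t)\sum_{k=0}^nD_kh_kt^k.
\]
Let $\rho_{i,k}$ be the rank of $\psi$ on $\A_k\otimes\A_{n-k-3i}$. If $b\in V_{(\alpha,-\alpha)}\otimes B_k\otimes\A_{n-k-3i}$, then $\varphi^ib$ has total degree $n$ and first degree $\alpha+k+2mi/s$. The surjections of Lemma \ref{lem:filtration} are homogeneous, so
\[
\chi_{M_i/M_{i+1}}(t)\ge v(t)\sum_k\rho_{i,k}\,t^{k+2mi/s}.
\]
Sum over $i$, divide by $v(t)$, and on the right keep only the indices in
$\mathcal K=\{k:|k-n/2|\le n^{2/3}\}$. For all $t>0$ we obtain
\begin{equation}\label{eq:weighted}
\sum_{k=0}^nD_kh_kt^k\ \ge\ \sum_{i=0}^{s-1}\sum_{k\in\mathcal K}\rho_{i,k}\,t^{k+2mi/s}.
\end{equation}

\emph{Step 3: removing the weights.} Extend factorials to real arguments by the gamma function, and let $h(x)$ be $\binom nx^2$ or $\binom{2n}{2x}$, so that $h(k)=h_k$. Euler's beta integral gives
\[
\binom qy^{-1}=(q+1)\int_0^\infty\frac{u^y\,du}{(1+u)^{q+2}}\qquad(0\le y\le q).
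\]
Hence there is a positive measure $\mu$ on $(0,\infty)$ with $\int t^x\,d\mu(t)=1/h(x)$ for $0\le x\le n$. Indeed, in the bipartite case we multiply two such integrals with $q=n$ and put $t=u_1u_2$. In the complete case we take $q=2n$ and $t=u^2$.

For large $n$ all exponents in Equation \ref{eq:weighted} lie in $[0,n]$. Integrating against $\mu$ and using Equation \ref{eq:bezout}, we find
\begin{equation}\label{eq:integrated}
m\deg\Gamma\ \ge\ \sum_{k=0}^nD_k\ \ge\ \sum_{i=0}^{s-1}\sum_{k\in\mathcal K}\frac{\rho_{i,k}}{h(k+2mi/s)}.
\end{equation}

\emph{Step 4: estimating the ranks.} Let $\eta=\log h$. The second derivative of $\log y!$ is $\sum_{j\ge1}(y+j)^{-2}\le1/y$. So $\eta''=O(1/n)$ on $[n/4,3n/4]$, and $\eta'(n/2)=0$ by symmetry. Fix $k\in\mathcal K$ and put $\delta=\eta'(k)$. Then $\delta=O(n^{-1/3})$, and Taylor's formula gives
\begin{equation}\label{eq:taylor}
\eta(k+y)=\eta(k)+\delta y+O(n^{-1/3})\qquad\text{for }|y|\le4m.
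\end{equation}
On $\A_k\otimes\A_{n-k-3i}$, the map $\psi$ is $\ell^{m-3}$ followed by $\ell_0^3$. The three spaces involved have dimensions
\begin{align*}
c_0&=h(k)\,h(k+3i),\\
c_1&=h(k+m-3)\,h(k+3i-m+3),\\
c_2&=h(k+m)\,h(k+3i-m+3).
\end{align*}
By Equation \ref{eq:taylor}, each of them has logarithm $2\eta(k)+3i\delta+O(n^{-1/3})$. The same is true of $h(k+2mi/s)\,h(k+i)$, because $2mi/s=2i+O(1)$. Both maps have maximal rank by Lemma \ref{lem:lefschetz}. Sylvester's rank inequality therefore gives
\[
\rho_{i,k}\ge\min(c_0,c_1)+\min(c_1,c_2)-c_1\ge(1-O(n^{-1/3}))\,h(k+2mi/s)\,h_{k+i}.
\]

In both cases $\sum_kh_k(k-n/2)^2\le nN_n/4$. In the bipartite case this follows from the hypergeometric variance $n^2/(8n-4)$. In the complete case it follows from $\sum_j\binom{2n}j(j-n)^2=4^nn/2$. For large $n$ we have $i\le n^{2/3}/2$, so Chebyshev's inequality gives
\[
\sum_{k\in\mathcal K}h_{k+i}\ \ge\sum_{|k-n/2|\le n^{2/3}/2}h_k\ \ge\ (1-n^{-1/3})N_n.
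\]
Substituting in Equation \ref{eq:integrated}, we obtain $m\deg\Gamma\ge(m-1)(1-O(n^{-1/3}))N_n$. Since $1/m\le n^{-1/3}$, the theorem follows.
\end{proof}

\subsection{A bound for every size}

The preceding estimates are useful only when $n$ is large. We now extend the bound of Derksen and Teitler \cite{DT} to the permanent and the Hafnian. They cut $\Gamma$ with a general translate of a coordinate. We use a matrix of linear forms that plays the same role.

\begin{thm}\label{thm:all-n}
For every $n\ge2$ we have $cr(F)\ge N_n-N_{n-1}$.
\end{thm}

\begin{proof}
Choose invertible operators $\gamma_1,\dots,\gamma_{2n}$ on a finite-dimensional space $V\ne0$, with $\gamma_i\gamma_j=-\varepsilon\gamma_j\gamma_i$ for $i\ne j$. If $\varepsilon=1$, take the generators of a nondegenerate Clifford algebra acting on itself. If $\varepsilon=-1$, take $\gamma_i=1$. For $b,c\in\kk^{2n}$ put
\[
L=\sum_{\{i<j\}\text{ an edge}}(b_ic_j-b_jc_i)\,\gamma_i\gamma_j\otimes d_{ij}\ \in\ \mathrm{End}(V)\otimes S_1.
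\]
In the bipartite case we require $b$ to be supported on the first part and $c$ on the second.

At a given point of $\Gamma$ some $d_{ij}$, $i<j$, is nonzero. If $b$ and $c$ are the $i$-th and $j$-th coordinate vectors, then $L$ is invertible at that point. Hence, for general $b$ and $c$, the form $\det L$ vanishes at no point of $\Gamma$. Fix such $b$ and $c$; they are necessarily linearly independent. Then $L$ is injective on $V\otimes B$. As in Equation \ref{eq:bezout}, its cokernel has dimension $\dim V\cdot\deg\Gamma$. This cokernel maps onto the cokernel of $L$ on $V\otimes\A$. It remains to show that $L$ has rank $N_{n-1}\dim V$ on $V\otimes\A$.

The operators $\gamma_i\otimes x_i$ on $V\otimes E$ anticommute and have square zero. They define an action of the exterior algebra $\Lambda$ on generators $y_1,\dots,y_{2n}$. Writing $\gamma_I$ for the product in increasing order, we have an isomorphism of $\Lambda$-modules
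\[
V\otimes\Lambda\longrightarrow V\otimes E,\qquad v\otimes y_I\longmapsto\gamma_Iv\otimes x_I.
\]
It identifies $V\otimes\A$ with $V\otimes\Lambda'$, where $\Lambda'$ is the span of the admissible $y_I$. It identifies $L$ with multiplication by $(\sum b_iy_i)(\sum c_jy_j)$.

The space $\Lambda'$ is preserved by $\mathrm{GL}_n\times\mathrm{GL}_n$ in the bipartite case and by $\mathrm{GL}_{2n}$ in the complete case. An element of this group takes the above product to $y_1y_{2n}$. The rank of $y_1y_{2n}$ on $\Lambda'$ is the number of admissible sets avoiding $1$ and $2n$, which is $N_{n-1}$.
\end{proof}

\section{Upper bounds for the cactus rank}\label{upper}

In this section we complete the proof of Theorem \ref{thm:main}. We use a standard way of producing apolar schemes from finite algebras.

\begin{lem}\label{lem:model}
Let $F\ne0$ be a form of degree $n$. Let $\mathcal C$ be a finite-dimensional commutative $\kk$-algebra, and $u:S\to\mathcal C$ an algebra homomorphism such that $u(S_1)$ generates the unit ideal. Suppose that a linear functional $\lambda$ on $\mathcal C$ satisfies $\lambda(u(f))=f\circ F$ for all $f\in S_n$. Then $cr(F)\le\dim\mathcal C$.
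\end{lem}

\begin{proof}
Let $I$ be the homogeneous ideal with $I_k=\ker(u|_{S_k})$. A general linear form maps to a unit of $\mathcal C$, so it is a nonzerodivisor on $S/I$. Moreover $\dim(S/I)_k\le\dim\mathcal C$ for all $k$. Thus $I$ is the saturated ideal of a zero-dimensional scheme of degree at most $\dim\mathcal C$. Finally $I_n\subset\Ann(F)$, which implies $I\subset\Ann(F)$.
\end{proof}

The next bound comes from the local scheme of Bernardi and Ranestad \cite{BR}. Its degree was computed for the determinant in \cite[Example 4.1]{DT}.

\begin{prop}\label{prop:BR}
For each of the four forms and every $n\ge2$ we have $cr(F)\le N_n-2$.
\end{prop}

\begin{proof}
Fix an edge $e$, and let $\A'\subset\A$ be the subalgebra spanned by all the basis elements except $x_e$. Define $u:S\to\A'$ by $u(d_e)=1$ and $u(d_f)=x_f$ for $f\ne e$. Let $\lambda(y)$ be the coefficient of $x_1\cdots x_{2n}$ in $(1+x_e)y$. On a monomial of degree $n$, the value of $\lambda u$ is its contraction with $F$. One sees this by considering separately the exponents $0$, $1$ and at least $2$ of $d_e$.

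Let $I$ be the complement of $e$. The nonzero element $y_0=(1-x_e)x_I$ of $\A'$ is killed by every $x_f$ with $f\ne e$, and these $x_f$ generate $\A'$. So $\kk y_0$ is an ideal. Also $\lambda(y_0)=0$. Apply Lemma \ref{lem:model} to $\A'/\kk y_0$.
\end{proof}

For the Hafnian we can do better. We deform the apolar algebra into a product of local algebras, and then discard one factor.

\begin{thm}\label{thm:hafnian}
For every $n\ge2$ we have $cr(\Hf_n)\le2^{2n-1}-2^{n-1}$.
\end{thm}

\begin{proof}
Consider the commutative algebra
\[
\mathcal C=\kk[x_1,\dots,x_{2n}]/(x_1^2-1,\dots,x_{n+1}^2-1,\ x_{n+2}^2,\dots,x_{2n}^2).
\]
It has a basis of squarefree monomials. Let $\mathcal C^+$ be the subalgebra spanned by those of even degree, and let $\lambda$ be the coefficient of $x_1\cdots x_{2n}$. Define $u:S\to\mathcal C^+$ by
\[
u(d_{ij})=\begin{cases}x_ix_j-1&\text{if }i,j\le n+1,\\ x_ix_j&\text{otherwise.}\end{cases}
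\]
The functional $\lambda$ vanishes on every monomial of degree less than $2n$, and on every monomial of degree $2n$ that is not squarefree. Hence $\lambda(u(f))=f\circ\Hf_n$ for $f\in S_n$.

Let $\mathcal N=\kk[x_{n+2},\dots,x_{2n}]/(x_{n+2}^2,\dots,x_{2n}^2)$. This algebra has dimension $2^{n-1}$, and the $n$-th power of its maximal ideal is zero. Substituting $x_i=\sigma_i$ for $i\le n+1$ identifies $\mathcal C$ with a product of copies of $\mathcal N$ indexed by $\sigma\in\{\pm1\}^{n+1}$. The involution that negates all the variables exchanges the factors $\sigma$ and $-\sigma$, and its ring of invariants is $\mathcal C^+$. Therefore
\[
\mathcal C^+\cong\prod_{\sigma:\ \sigma_1=1}\mathcal N.
\]
In the factor $\sigma=(1,\dots,1)$ every $u(d_{ij})$ lies in the maximal ideal. So $u(S_n)$ has zero component there, and this factor can be discarded without changing $\lambda(u(f))$ for $f\in S_n$. In any other factor some $\sigma_j$ equals $-1$, and $u(d_{1j})=-2$ is a unit. Lemma \ref{lem:model} applies to the product of these other factors, which has dimension $(2^n-1)2^{n-1}$.
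\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (a) is Theorem \ref{thm:asymptotic} together with Proposition \ref{prop:BR}. Part (b) is Theorem \ref{thm:all-n}, and part (c) is Theorem \ref{thm:hafnian}.
\end{proof}

\subsection{Discussion of the exact values}

Table \ref{table} compares the bounds. The upper bounds for $\Per_3$ and $\Per_4$ come from the inequality $r(\Per_n)\le4^{n-1}$; see \cite[Section 9]{LT}.

\begin{table}[h]
\begin{center}
\caption{The cactus rank of the permanent and of the Hafnian}\label{table}
\medskip
\begin{tabular}{lcccccc}
\hline
$n$&2&3&4&5&6&$n\gg0$\\
\hline
lower bound for $cr(\Per_n)$ in \cite{Sh}&3&10&35&126&462&$\sim4^n/(2\sqrt{\pi n})$\\
lower bound by Theorem \ref{thm:main}&4&14&50&182&672&$\sim4^n/\sqrt{\pi n}$\\
upper bound&4&16&64&250&922&$\sim4^n/\sqrt{\pi n}$\\
\hline
lower bound for $cr(\Hf_n)$ in \cite{Sh}&4&16&64&256&1024&$2^{2n-2}$\\
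lower bound by Theorem \ref{thm:main}&6&24&96&384&1536&$\sim2^{2n-1}$\\
upper bound&6&28&120&496&2016&$\sim2^{2n-1}$\\
\hline
\end{tabular}
\end{center}
\end{table}

\begin{remark}
The lower order terms remain open. For the Hafnian, Theorem \ref{thm:main} places the difference $N_n-cr(\Hf_n)$ between $2^{n-1}$ and $O(4^nn^{-1/3})$. For the permanent, the equality $cr(\Per_n)=\binom{2n}{n}-2$ fails for $n=3$ and $n=4$, and we do not know whether it holds for $n\ge5$. By Theorem \ref{thm:hafnian}, a proof would have to use a property of the permanent that the Hafnian does not share.
\end{remark}

\end{document}
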